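\documentclass[11pt,a4paper,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\form}{\mathfrak{h}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
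\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The orthogonality catastrophe, one scale at a time]{The orthogonality catastrophe for Fermi gases,\\ one energy scale at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gebert, K\"uttler, M\"uller and Otte on two non-interacting Fermi gases which differ by a bounded, non-negative potential of compact support. In a box of size $L$ and for almost every Fermi energy $E$, the squared modulus of the ground-state overlap is at most $L^{-\gamma+\mathrm{o}(1)}$, where $\gamma=\pi^{-2}\norm{\arcsin\abs{T_E/2}}_{\HS}^2$ and $T_E$ is the transition matrix. Fischer's determinant inequality reduces the problem to a single energy scale, on which convergence without a rate is enough. The argument also removes the restriction to subsequences of lengths from the original theorem.
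\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_L$ be the ground state of a non-interacting Fermi gas in a box of size $L$ in $\R^d$. Let $\Psi_L$ be the ground state of the same number of particles after a local potential $V$ has been switched on. Anderson \cite{And67a,And67b} predicted that, at a fixed Fermi energy $E$, the two states become orthogonal according to a power law,
\begin{equation}
  \abs{\ip{\Phi_L}{\Psi_L}}^2\sim L^{-\gamma},\qquad L\to\infty .
\end{equation}
For a point-like scatterer with phase shift $\delta$, his first paper uses Hadamard's inequality to obtain an upper bound with exponent $\pi^{-2}\sin^2\delta$. His second paper identifies the true exponent as $\pi^{-2}\delta^2$.

Rigorous versions of the first bound are due to Gebert, K\"uttler and M\"uller \cite{GKM} and, for $d=1$, to K\"uttler, Otte and Spitzer \cite{KOS}. The exact asymptotics for a point interaction was proved by Gebert \cite{Geb}. For general background potentials in any dimension, Gebert, K\"uttler, M\"uller and Otte \cite[Thm.~2.2]{GKMO} showed that
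\begin{equation}\label{eq:intro}
  \abs{\ip{\Phi_L}{\Psi_L}}^2\le L^{-\gamma+\mathrm{o}(1)},
  \qquad
  \gamma=\frac1{\pi^2}\bignorm{\arcsin\abs{T_E/2}}_{\HS}^2,
\end{equation}
for almost every $E$, along subsequences of lengths. Here $T_E$ is the transition matrix of scattering theory.

The proof in \cite{GKMO} follows the logarithmically divergent traces of all powers of a product of projections through a chain of approximations. It uses the spectral shift function, smoothed projections, a Feynman--Schwinger parametrisation, the Helffer--Sj\"ostrand formula, the removal of the smoothing and the diagonalisation of the Hilbert matrix. Frank and Pushnitski \cite{FP} simplified the infinite-volume part by means of Schatten-norm estimates for Hankel operators. They assume H\"older continuous spectral densities and do not treat finite volumes. As far as we know, the remaining steps have not been simplified.

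In this paper we prove \eqref{eq:intro} in its full generality, and without subsequences, by an argument in which no divergent quantity has to be approximated. We cut the energies near $E$ into windows, in each of which the distance to $E$ ranges from some $\eps$ to $e^\ell\eps$. There are about $\ell^{-1}\ln L$ disjoint windows with $L^{-1}<\eps<1$. Fischer's inequality, the block version of Hadamard's, bounds the overlap by a product with one factor per window (Lemma~\ref{lem:scales}). This accounts for the logarithm at the outset. It then suffices to find the limit of a single window, in operator norm and with no rate of convergence (Theorem~\ref{thm:window}). For this purpose one integration by parts controls the effect of the box (Lemma~\ref{lem:box}). Letting $\ell\to\infty$ at the very end produces the arcsine.

Several ingredients are taken from earlier work. The factorisation in Section~\ref{ssec:factor} is due to Pushnitski \cite{Pu08} and was applied to products of projections in \cite{FP}. The truncated Carleman operator and the integral \eqref{eq:F} also appear in \cite{FP}. Lemma~\ref{lem:szego} is a Szeg\H{o}-type limit, which we prove by computing traces of powers in the manner of Kac \cite{Kac}. A related scaling limit at a fixed energy, in infinite volume, was studied in \cite{Pu11}. What we believe to be new is the reduction to one window and the treatment of the finite volume which it permits. We use no result of \cite{GKM,GKMO,FP}. Apart from textbook facts, the only input is the classical stationary formula for $T_E$ (Proposition~\ref{prop:BE}), on which \cite{GKMO} relies as well.

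\section{Setup and main result}

Fix $d\in\N$ and a bounded open set $\Lambda_1\subset\R^d$ containing the origin, and put $\Lambda_L:=L\Lambda_1$ for $L>1$. The real-valued potentials $V_0$ and $V$ satisfy the hypotheses of \cite{GKMO}, namely
\begin{equation}\label{eq:V}\tag{\textsf{V}}
  \begin{gathered}
    \max\{V_0,0\}\in K_{\mathrm{loc}}(\R^d),\qquad \max\{-V_0,0\}\in K(\R^d),\\
    0\le V\in L^\infty(\R^d),\qquad \supp V\subset\Lambda_1\ \text{compact},
  \end{gathered}
\end{equation}
where $K_{(\mathrm{loc})}(\R^d)$ is the (local) Kato class \cite{Sim}. Scalar products are linear in the second argument, and functions on $\Lambda_L$ are extended by zero.

The operator $H=-\Delta+V_0$ in $L^2(\R^d)$ is defined by the form
\begin{equation}
  \form(g,f):=\int_{\R^d}\dd x\,\bigl(\nabla\bar g\cdot\nabla f+V_0\,\bar g f\bigr)
\end{equation}
on the functions $f\in W^{1,2}(\R^d)$ for which $V_0\abs f^2$ is integrable. Its Dirichlet restriction $H_L$ in $L^2(\Lambda_L)$ is defined by the same form on those $f$ which also belong to $W_0^{1,2}(\Lambda_L)$. Kato-class potentials have relative form bound zero with respect to $-\Delta$. Hence there is $c_0>0$ such that
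\begin{equation}\label{eq:coercive}
  \norm f_{W^{1,2}}^2\le 2\,\form(f,f)+c_0\norm f^2
\end{equation}
on the form domain of $H$. The perturbed operators are $H':=H+V$ and $H_L':=H_L+V$.

By \eqref{eq:coercive} and Rellich's theorem, $H_L$ and $H_L'$ are bounded below and have compact resolvents. Choose orthonormal eigenbases $(\varphi_j^L)_{j}$ of $H_L$ and $(\psi_k^L)_{k}$ of $H_L'$, ordered by non-decreasing eigenvalues. Given a \emph{Fermi energy} $E\in\R$, the \emph{particle number} and the \emph{ground-state overlap} are
\begin{equation}\label{eq:overlap}
  N_L(E):=\tr 1_{(-\infty,E]}(H_L),
  \qquad
  \SO_L(E):=\det\bigl(\ip{\varphi_j^L}{\psi_k^L}\bigr)_{j,k=1,\dots,N_L(E)} .
\end{equation}
Thus $\SO_L(E)$ is the scalar product of the normalised Slater determinants $\Phi_L$ and $\Psi_L$. An empty determinant equals $1$, and $\ln0:=-\infty$. Null sets are Lebesgue null sets.

The wave operators of the pair $(H,H')$ exist and are complete, see Section~\ref{ssec:scattering}. For a.e.\ $E$, the scattering matrix $S_E$ is a unitary operator on the fibre $\Hh_E$ of the direct integral which diagonalises the absolutely continuous part of $H$. The \emph{transition matrix} is $T_E:=S_E-I$, so that $\norm{T_E/2}\le1$. Off the absolutely continuous spectrum, $\Hh_E=\{0\}$ and $T_E=0$.

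\begin{theorem}[Orthogonality catastrophe]\label{thm:main}
Under the hypotheses \eqref{eq:V} there is a null set $\Nn\subset\R$ such that, for every $E\in\R\setminus\Nn$, the exponent
\begin{equation}
  \gamma(E):=\frac1{\pi^2}\bignorm{\arcsin\abs{T_E/2}}_{\HS}^2
\end{equation}
is finite and
\begin{equation}\label{eq:main}
  \limsup_{L\to\infty}\frac{\ln\abs{\SO_L(E)}}{\ln L}\le-\frac{\gamma(E)}2 .
\end{equation}
In other words, $\abs{\SO_L(E)}\le L^{-\gamma(E)/2+\mathrm{o}(1)}$ as $L\to\infty$.
\end{theorem}

\begin{remark}
In \cite[Thm.~2.2]{GKMO}, the bound \eqref{eq:main} is obtained along a suitable subsequence of any given sequence of lengths, with a null set that may depend on the sequence. Here $L\to\infty$ without restriction, and $\Nn$ depends only on $H$ and $V$.
\end{remark}

Our proof also covers the two other models considered in \cite[Thm.~2.2$'$]{GKMO}.

\medskip\noindent
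\textbf{Theorem~\ref{thm:main}$'$.} {\itshape The conclusion of Theorem~\ref{thm:main} remains true if $V=\sum_{\nu=1}^n\ip{\phi_\nu}{\cdot\,}\phi_\nu$ with compactly supported $\phi_\nu\in L^2(\R^d)$. It also holds for the analogous problem on the lattice $\Z^d$.}

\section{Decomposition of the overlap into scales}\label{sec:scales}

Let $s_1(K)\ge s_2(K)\ge\dotsb$ denote the singular values of a compact operator $K$, continued by zeros if $K$ has finite rank. We set
\begin{equation}\label{eq:D}
  \D(K):=\sum_{j=1}^\infty\sum_{n=1}^\infty\frac{s_j(K)^{2n}}{n}\in[0,\infty].
\end{equation}
For a contraction $K$ of finite rank, $\D(K)=-\ln\det(I-K^*K)$.

Given $\ell>0$, let $J:=(1,e^\ell]$. The \emph{window projections} at the scale $\eps>0$ are
\begin{equation}
  p_{L,\eps}:=1_{E+\eps J}(H_L),
  \qquad
  q_{L,\eps}:=1_{E-\eps J}(H_L').
\end{equation}
The first selects unperturbed levels above $E$, the second perturbed levels below $E$. Both have finite rank and are piecewise constant in $\eps$.

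\begin{lemma}\label{lem:scales}
For all $L>1$, $E\in\R$ and $\ell>0$,
\begin{equation}\label{eq:scales}
  -\frac{\ln\abs{\SO_L(E)}^2}{\ln L}
  \ge\frac1\ell\int_0^1\dd a\;\D\bigl(p_{L,L^{-a}}\,q_{L,L^{-a}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $N:=N_L(E)$ and $P:=1_{(-\infty,E]}(H_L)$, and let $\F$ be the span of $\psi_1^L,\dots,\psi_N^L$. If $O$ is the matrix in \eqref{eq:overlap}, then $(O^*O)_{jk}=\ip{\psi_j^L}{P\psi_k^L}$. So $\abs{\SO_L(E)}^2$ is the determinant of the compression of $P$ to $\F$.

Fix $r\in(0,\ell)$. For $m\in\N_0$, write $p_m,q_m$ for the window projections at the scale $\eps_m:=e^{-r-m\ell}$. The intervals $\eps_mJ$ are disjoint, so the $q_m$ are mutually orthogonal. Since $H_L'\ge H_L$, the operator $H_L'$ has at most $N$ eigenvalues below $E$. Hence $\ran q_m\subseteq\F$ for all $m$, and only finitely many $q_m$ are non-zero.

Fischer's inequality \cite[Sect.~7.8]{HJ} states that the determinant of a positive semi-definite block matrix is at most the product of the determinants of its diagonal blocks. We apply it to the splitting of $\F$ into the spaces $\ran q_m$ and their joint orthogonal complement. The block belonging to the complement has determinant at most $1$. For the other blocks, $P\le I-p_m$ gives
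\begin{equation}
  0\le q_mPq_m\le q_m-(p_mq_m)^*(p_mq_m).
\end{equation}
The determinant is monotone on positive semi-definite matrices, so
\begin{equation}
  -\ln\abs{\SO_L(E)}^2\ge\sum_{m=0}^\infty\D(p_mq_m).
\end{equation}
Averaging over $r\in(0,\ell)$ turns the right-hand side into $\ell^{-1}\int_0^\infty\dd r\,\D(p_{L,e^{-r}}\,q_{L,e^{-r}})$. Now discard the range $r>\ln L$ and substitute $r=a\ln L$.
\end{proof}

\begin{remark}
The roles of $H_L$ and $H_L'$ are opposite to those in \cite{GKM,GKMO}, where perturbed levels \emph{above} $E$ are used. Some of those levels may be occupied in $\Psi_L$. Their number is the finite-volume spectral shift function, which can be unbounded in $L$ \cite{Kir}, and this is why subsequences occur there. In contrast, every perturbed level below $E$ is occupied.
\end{remark}

The integrand in \eqref{eq:scales} is governed by the truncated Carleman operator
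\begin{equation}
  (C_\ell f)(x):=\int_J\dd y\,\frac{f(y)}{x+y},\qquad f\in L^2(J),
\end{equation}
which is self-adjoint and Hilbert--Schmidt. The next theorem says that all windows between the scales $L^{-1}$ and $1$ look alike.

\begin{theorem}\label{thm:window}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:main}$'$ there is a null set $\Nn\subset\R$ with the following property. If $E\notin\Nn$, then $T_E$ is trace class and
\begin{equation}\label{eq:window}
  \lim_{L\to\infty}s_j\bigl(p_{L,L^{-a}}\,q_{L,L^{-a}}\bigr)
  =s_j\Bigl(\frac{C_\ell}{\pi}\otimes\frac{T_E}2\Bigr)
\end{equation}
for all $\ell>0$, $a\in(0,1)$ and $j\in\N$.
\end{theorem}

We prove this in Section~\ref{sec:window}. The arcsine appears in the limit of wide windows.

\begin{lemma}\label{lem:szego}
For every compact operator $K$ with $\norm K\le1$,
\begin{equation}\label{eq:szego}
  \lim_{\ell\to\infty}\frac1\ell\,\D\Bigl(\frac{C_\ell}\pi\otimes K\Bigr)
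  =\frac1{\pi^2}\sum_{j=1}^\infty\bigl(\arcsin s_j(K)\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $x=e^u$ shows that $C_\ell/\pi$ is unitarily equivalent to the operator on $L^2((0,\ell))$ with kernel $k(u-v)$, where
\begin{equation}
  k(u):=\frac1{2\pi\cosh(u/2)},
  \qquad
  \int_\R\dd u\,e^{-i\xi u}k(u)=\frac1{\cosh\pi\xi}.
\end{equation}
Write $\tr(C_\ell/\pi)^{2n}$ as an integral over $(0,\ell)^{2n}$, and call the variables $\theta\ell$ and $\theta\ell+w_1,\dots,\theta\ell+w_{2n-1}$. Then $\ell^{-1}\tr(C_\ell/\pi)^{2n}$ equals
\begin{equation}
  \int_0^1\dd\theta\int_{(-\theta\ell,(1-\theta)\ell)^{2n-1}}\dd w\,
  \prod_{m=1}^{2n}k(w_m-w_{m-1}),
\end{equation}
where $w_0:=w_{2n}:=0$. As $\ell\to\infty$, this increases to the value at $0$ of the $2n$-fold convolution of $k$, which is $(2\pi)^{-1}\int_\R\dd\xi\,(\cosh\pi\xi)^{-2n}$.

The singular values of a tensor product are the products of those of its factors. By \eqref{eq:D} and monotone convergence, the limit in \eqref{eq:szego} therefore equals $\sum_jF(\arcsin s_j(K))$, where
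\begin{equation}\label{eq:F}
  F(\delta):=-\frac1{2\pi}\int_\R\dd\xi\,\ln\Bigl(1-\frac{\sin^2\delta}{\cosh^2\pi\xi}\Bigr).
\end{equation}
For $0\le\delta<\pi/2$ we differentiate under the integral and substitute $y=\tanh\pi\xi$:
\begin{equation}
  F'(\delta)
  =\frac1\pi\int_\R\dd\xi\,\frac{\sin\delta\cos\delta}{\cosh^2\pi\xi-\sin^2\delta}
  =\frac1{\pi^2}\int_{-1}^1\dd y\,\frac{\tan\delta}{1+y^2\tan^2\delta}
  =\frac{2\delta}{\pi^2}.
\end{equation}
Since $F(0)=0$, we get $F(\delta)=\delta^2/\pi^2$. Monotone convergence extends this to $\delta=\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main}$'$]
Take $\Nn$ from Theorem~\ref{thm:window} and $E\notin\Nn$. Then $\gamma(E)<\infty$ because $T_E$ is trace class. We apply Fatou's lemma, along an arbitrary sequence $L\to\infty$, to the integral in \eqref{eq:scales} and the sums in \eqref{eq:D}. With \eqref{eq:window} this yields
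\begin{equation}
  \liminf_{L\to\infty}\Bigl(-\frac{\ln\abs{\SO_L(E)}^2}{\ln L}\Bigr)
  \ge\frac1\ell\,\D\Bigl(\frac{C_\ell}\pi\otimes\frac{T_E}2\Bigr)
\end{equation}
for every $\ell>0$. By Lemma~\ref{lem:szego}, the right-hand side tends to $\gamma(E)$ as $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

We assume \eqref{eq:V} until Section~\ref{ssec:variants}, and we write $G:=\sqrt V$. The superscript $(\prime)$ indicates a statement that holds both with and without primes.

\subsection{Input from scattering theory}\label{ssec:scattering}

For $z\in\C\setminus\R$, define
\begin{equation}
  M^{(\prime)}(z):=G\,(H^{(\prime)}-z)^{-1}G .
\end{equation}
For every bounded interval $U$, the operators $G1_U(H^{(\prime)})$ are Hilbert--Schmidt \cite[Thm.~B.9.1]{Sim}. This places the pair $(H,H')$ in the framework of trace-class scattering theory. That theory gives existence and completeness of the wave operators, as well as the following limiting absorption principle and stationary formula.

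\begin{proposition}[{Birman--\`Entina \cite[\S\S4, 7]{BE}; see also \cite[\S\S5.5, 6.1]{Yaf}}]\label{prop:BE}
There is a null set $\Nn\subset\R$ such that the following holds for $E\notin\Nn$.
\begin{enumerate}
\item[\textup{(i)}] The limits $M_E^{(\prime)}:=\lim_{\eta\downarrow0}M^{(\prime)}(E+i\eta)$ exist in operator norm.
\item[\textup{(ii)}] There is a Hilbert--Schmidt operator $Z_E\colon L^2(\R^d)\to\Hh_E$ such that
\begin{equation}\label{eq:stationary}
  Z_E^*Z_E=\pi^{-1}\Im M_E,
  \qquad
  T_E=-2\pi i\,Z_E(I-M_E')Z_E^* .
\end{equation}
\end{enumerate}
\end{proposition}

This is the null set of Theorem~\ref{thm:window}. From now on we fix $E\notin\Nn$. By \eqref{eq:stationary}, $T_E$ is trace class. We introduce the non-negative operators
\begin{equation}
  A:=\pi^{-1}\Im M_E,\qquad A':=\pi^{-1}\Im M_E' .
\end{equation}

\begin{corollary}\label{cor:T}
The operators $\sqrt A\sqrt{A'}$ and $T_E/(2\pi)$ have the same singular values.
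\end{corollary}

\begin{proof}
Let $Q:=I-M_E'$. The resolvent identity gives $(I+M_E)Q=I$, and hence $Q^*=Q^*(I+M_E)Q$. Taking imaginary parts, we find $A'=Q^*AQ$. Thus \eqref{eq:stationary} yields $T_E^*T_E=4\pi^2Z_EA'Z_E^*$. The operator $Z_EA'Z_E^*$ has the same non-zero eigenvalues, with multiplicities, as $\sqrt{A'}Z_E^*Z_E\sqrt{A'}=\abs{\sqrt A\sqrt{A'}}^2$.
\end{proof}

\subsection{From finite to infinite volume}\label{ssec:box}

Choose a real-valued $\chi_1\in C_c^\infty(\Lambda_1)$ which equals $1$ near the origin, and put $\chi(x):=\chi_1(x/L)$. Then $\chi\in C_c^\infty(\Lambda_L)$. From now on, $L$ is so large that $\chi G=G\chi=G$. In particular,
\begin{equation}
  M_L^{(\prime)}(z):=G\,(H_L^{(\prime)}-z)^{-1}G
\end{equation}
is an operator on $L^2(\R^d)$. The next lemma combines two standard tools, the geometric resolvent identity and the Ward identity.

\begin{lemma}\label{lem:box}
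There is a constant $C>0$, independent of $L$ and $\eta$, such that
\begin{equation}
  \bignorm{M_L^{(\prime)}(E+i\eta)-M^{(\prime)}(E+i\eta)}
  \le\frac C{L\eta}\,\bignorm{M^{(\prime)}(E+i\eta)}
\end{equation}
whenever $C/L\le\eta\le1$.
\end{lemma}

\begin{proof}
Since $V_0+V$ satisfies the same hypotheses as $V_0$, it suffices to treat the unprimed operators. Write $z:=E+i\eta$, $M:=M(z)$ and $M_L:=M_L(z)$. For unit vectors $u,v\in L^2(\R^d)$, let
\begin{equation}
  f:=(H-z)^{-1}Gu,\qquad g:=(H_L-\bar z)^{-1}Gv .
\end{equation}
Then $\chi f$ is in the form domain of $H_L$, and $\chi g$ is in that of $H$. Therefore
\begin{equation}
  \begin{aligned}
    \form(g,\chi f)-z\ip g{\chi f}&=\ip{Gv}{\chi f}=\ip v{Mu},\\
    \form(\chi g,f)-z\ip{\chi g}f&=\ip{\chi g}{Gu}=\ip v{M_Lu}.
  \end{aligned}
\end{equation}
In the difference, only the terms containing $\nabla\chi$ survive:
\begin{equation}\label{eq:commutator}
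  \begin{aligned}
  \abs{\ip v{(M-M_L)u}}
  &=\Bigl\lvert\int_{\R^d}\dd x\,\nabla\chi\cdot\bigl(f\,\nabla\bar g-\bar g\,\nabla f\bigr)\Bigr\rvert\\
  &\le L^{-1}\norm{\nabla\chi_1}_\infty\norm f_{W^{1,2}}\norm g_{W^{1,2}} .
  \end{aligned}
\end{equation}
Next, $\form(f,f)-z\norm f^2=\ip f{Gu}=\ip{Mu}u$. The imaginary part of this identity gives $\eta\norm f^2\le\norm M$, and the real part gives $\form(f,f)\le\norm M+\abs E\norm f^2$. The same reasoning applies to $g$, with $M_L^*$ in place of $M$. By \eqref{eq:coercive} and $\eta\le1$,
\begin{equation}\label{eq:ward}
  \norm f_{W^{1,2}}^2\le\frac{c_1}\eta\norm M,
  \qquad
  \norm g_{W^{1,2}}^2\le\frac{c_1}\eta\norm{M_L},
\end{equation}
where $c_1:=2+2\abs E+c_0$. With $C:=2c_1\norm{\nabla\chi_1}_\infty$, we conclude that
\begin{equation}
  \norm{M-M_L}
  \le\frac C{2L\eta}\sqrt{\norm M\norm{M_L}}
  \le\frac C{2L\eta}\bigl(\norm M+\norm{M-M_L}\bigr).
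\end{equation}
For $L\eta\ge C$, the last term can be absorbed into the left-hand side.
\end{proof}

For the rest of the proof we fix $a\in(0,1)$ and set
\begin{equation}
  \eps:=L^{-a},\qquad
  h^{(\prime)}:=\eps^{-1}\bigl(H_L^{(\prime)}-E\bigr),\qquad
  \Theta_L^{(\prime)}(f):=\eps^{-1}\,Gf(h^{(\prime)})\,G
\end{equation}
for bounded Borel functions $f$ on $\R$. The following lemma shows that the local spectral measures become flat on the scale $\eps$. It is an operator version of the continuity theorem for Stieltjes transforms.

\begin{lemma}\label{lem:flat}
Let $f\colon\R\to\R$ be bounded, compactly supported and continuous except at finitely many points. Then, in operator norm,
\begin{equation}\label{eq:flat}
  \lim_{L\to\infty}\Theta_L^{(\prime)}(f)=A^{(\prime)}\int_\R\dd x\,f(x).
\end{equation}
\end{lemma}

\begin{proof}
We omit the primes. For $t\in\R\setminus\{0\}$, let $r_t(x):=(x-it)^{-1}$. We have $\eps\to0$ and $L\eps\to\infty$. So Lemma~\ref{lem:box} and Proposition~\ref{prop:BE}(i) give
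\begin{equation}
  \Theta_L(r_t)=M_L(E+i\eps t)\longrightarrow\Re M_E+i\pi\sgn(t)\,A ,
\end{equation}
where for $t<0$ we have taken adjoints. The principal-value integral of $r_t$ over $\R$ is $i\pi\sgn(t)$. Hence \eqref{eq:flat} holds for every finite sum $f=\sum_kb_kr_{t_k}$ with $\sum_kb_k=0$. By partial fractions, this covers $\rho(x):=(1+x^2)^{-1}$ and all products $\rho\,r_t$ with $\abs t>1$.

The closed linear span of $\{r_t:\abs t>1\}$ in $C_0(\R)$ is an algebra, because $r_tr_s=(r_t-r_s)/(it-is)$ for $s\ne t$ and $r_tr_s\to r_t^2$ uniformly as $s\to t$. It is closed under conjugation, separates points and vanishes nowhere. By the Stone--Weierstrass theorem it equals $C_0(\R)$. Moreover,
\begin{equation}
  \norm{\Theta_L(\rho\,\phi)}
  \le\norm\phi_\infty\,\eps^{-1}\bignorm{\rho(h)^{1/2}G}^2
  =\norm\phi_\infty\norm{\Theta_L(\rho)}
\end{equation}
for $\phi\in C_0(\R)$, and $\norm{\Theta_L(\rho)}$ stays bounded as $L\to\infty$. Thus \eqref{eq:flat} extends to all $f\in\rho\,C_0(\R)$, and in particular to all $f\in C_c(\R)$.

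For a general $f$, choose $f_\pm\in C_c(\R)$ with $f_-\le f\le f_+$ and $\int\dd x\,(f_+-f_-)$ arbitrarily small. Then $0\le\Theta_L(f)-\Theta_L(f_-)\le\Theta_L(f_+-f_-)$, and the claim follows.
\end{proof}

\subsection{The limit of a single window}\label{ssec:factor}

We now combine Lemma~\ref{lem:flat} with the factorisation from \cite{Pu08,FP}.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Fix $\ell>0$. The window projections are $p:=p_{L,\eps}=1_J(h)$ and $q:=q_{L,\eps}=1_J(-h')$. For $t\ge0$, let $f_t(x):=e^{-tx}1_J(x)$. The finite-rank operators $f_t(h)$ and $f_t(-h')$ have norm at most $e^{-t}$ and map into the common domain of $h$ and $h'$. Since $h'-h=G^2/\eps$, we have
\begin{equation}
  \frac{\dd}{\dd t}\,f_t(h)f_t(-h')=\eps^{-1}f_t(h)\,G^2f_t(-h').
\end{equation}
Integrating over $t\in(0,\infty)$ gives $pq=-X^*Y$, where the operators $X$ and $Y$ map $L^2(\Lambda_L)$ to $L^2\bigl((0,\infty);L^2(\R^d)\bigr)$ and are defined by
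\begin{equation}
  (X\varphi)(t):=\eps^{-1/2}Gf_t(h)\varphi,
  \qquad
  (Y\varphi)(t):=\eps^{-1/2}Gf_t(-h')\varphi .
\end{equation}
The polar decompositions of $X$ and $Y$ then show that
\begin{equation}\label{eq:polar}
  s_j(pq)=s_j\bigl(\sqrt{XX^*}\sqrt{YY^*}\bigr),\qquad j\in\N .
\end{equation}

The operator $XX^*$ has the operator-valued integral kernel $(s,t)\mapsto\Theta_L(f_{s+t})$. By Lemma~\ref{lem:flat}, this kernel converges in norm to $A\int_J\dd x\,e^{-(s+t)x}$ for all $s,t>0$. Its norm is at most $e^{-s-t}\norm{\Theta_L(1_J)}$, and the last factor stays bounded by the same lemma. The norm of an integral operator is at most the $L^2$-norm of the norm of its kernel. Dominated convergence, and the same argument for $Y$, therefore give
\begin{equation}
  XX^*\longrightarrow\Gamma\otimes A,
  \qquad
  YY^*\longrightarrow\Gamma\otimes A'
\end{equation}
in operator norm. Here $\Gamma$ acts on $L^2((0,\infty))$ and has the kernel $\int_J\dd x\,e^{-(s+t)x}$. If $\Lap\colon L^2((0,\infty))\to L^2(J)$ denotes the Hilbert--Schmidt operator with kernel $e^{-xt}$, then $\Gamma=\Lap^*\Lap$ and $C_\ell=\Lap\Lap^*$. So $\Gamma$ is non-negative and has the same singular values as $C_\ell$.

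The square root is norm continuous on non-negative operators, and singular values are norm continuous on compact operators. Hence \eqref{eq:polar} implies
\begin{equation}
  \lim_{L\to\infty}s_j(pq)
  =s_j\bigl(\Gamma\otimes\sqrt A\sqrt{A'}\bigr)
  =s_j\Bigl(C_\ell\otimes\frac{T_E}{2\pi}\Bigr),
\end{equation}
where the last step uses Corollary~\ref{cor:T}. This is \eqref{eq:window}.
\end{proof}

\subsection{Finite-rank perturbations and the lattice}\label{ssec:variants}

In both cases of Theorem~\ref{thm:main}$'$, the operator $V$ is non-negative and of finite rank, so Section~\ref{ssec:scattering} applies. We also have $\chi G=G\chi=G$ for large $L$. Only the proof of Lemma~\ref{lem:box} uses anything further about the model.

For a finite-rank $V$ in the continuum, the primed operators have the form $\form(g,f)+\ip g{Vf}$. It satisfies \eqref{eq:coercive} because $V\ge0$. The additional term cancels in \eqref{eq:commutator} because $V$ commutes with $\chi$.

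On the lattice, the same subtraction gives $\ip v{(M-M_L)u}=\ip g{[-\Delta,\chi]f}$, and $\norm{[-\Delta,\chi]}\le2d\,\norm{\nabla\chi_1}_\infty/L$. The bounds $\eta\norm f^2\le\norm M$ and $\eta\norm g^2\le\norm{M_L}$ then take the place of \eqref{eq:ward}. This completes the proof of Theorem~\ref{thm:window} in all cases.

\end{document}
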